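\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Chern numbers of singular fibers and a local slope inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern numbers $c_1^2(F)$ and $\chi_F$ of a singular fiber measure the changes in the self-intersection of the dualizing sheaf and in the degree of the Hodge bundle under stable reduction. Lu and Tan asked whether $c_1^2(F)\geq\chi_F$ for every minimal fiber of genus $g\geq2$. We prove this in every residue characteristic, including the wildly ramified case. Equality holds exactly when the fiber of the canonical model is reduced with only nodes and ordinary cusps. The inequality is the first of a sequence of sharp local slope inequalities, whose constants depend on the stable fiber and tend to $4$. For complex fibrations we deduce the optimal bounds $c_1^2(F)\geq 1/6$ for non-semistable fibers and $c_2(F)\leq 55g/6$.
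\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The question of Lu and Tan}

Stable reduction turns a fibered surface into a curve in $\overline{\mathcal M}_g$, but it changes the numerical invariants of the surface. To recover information about the original fibration, one has to control these changes.

\subsubsection{} Let $f\colon S\to B$ be a relatively minimal complex fibration of genus $g\geq2$, with invariants $K_f^2=\omega_{S/B}^2$ and $\chi_f=\deg f_*\omega_{S/B}$. If $\widetilde f$ is its semistable reduction after a base change of degree $d$, then
\begin{equation}\label{eq:global}
K_f^2-\frac1dK_{\widetilde f}^2=\sum_F c_1^2(F),\qquad
\chi_f-\frac1d\chi_{\widetilde f}=\sum_F\chi_F,
\end{equation}
where each summand depends only on the germ of $f$ along the fiber $F$. These numbers, together with $c_2(F)=12\chi_F-c_1^2(F)$, are Tan's Chern numbers of $F$ \cite{Tan1,Tan2}. They are non-negative, and Tan proved the Miyaoka--Yau type inequality $c_1^2(F)\leq 8\chi_F$.

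\subsubsection{} In the opposite direction, the third of the questions that close the paper of Lu and Tan \cite{LT} asks whether
\begin{equation}\label{eq:LT}
c_1^2(F)\geq\chi_F
\end{equation}
for every minimal singular fiber. They observe that fibers of isotrivial families satisfy the stronger bound $c_1^2(F)\geq\frac{4(g-1)}g\chi_F$. Enokizono \cite{Eno} gave a partial positive answer, by a moduli-theoretic approach related to the Morsification conjecture for fiber germs.

\subsubsection{} Our first result settles the question. It holds over any complete discrete valuation ring $R$ with algebraically closed residue field. We give the definitions in this generality in Section \ref{sec:invariants}. If the generic fiber has a divisor of degree one, $\chi_F$ is Chai's base change conductor of its Jacobian \cite{Chai,EHN1}; see also \cite{EHN2} for an intersection-theoretic study of this invariant.

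\begin{introthm}\label{thm:A}
Let $F$ be the special fiber of the minimal regular model over $R$ of a smooth, projective, geometrically connected curve of genus $g\geq2$. Then
\[
c_1^2(F)\geq\chi_F .
\]
Equality holds if and only if the special fiber of the canonical model is reduced and has only nodes and ordinary cusps as singularities.
\end{introthm}

We prove this in Theorem \ref{thm:ineq} and Theorem \ref{thm:equality}.

\subsection{A local slope inequality}

\subsubsection{} Under stable reduction a cusp is replaced by an elliptic tail. Theorem \ref{thm:A} therefore suggests a better constant when the stable fiber $Y$ has no small subcurves of positive genus. To measure this, put
\[
\gamma=\min\bigl\{\deg\omega_Y|_P \ :\ P\subseteq Y\text{ a connected subcurve with } p_a(P)\geq1\bigr\}.
\]
Thus $1\leq\gamma\leq 2g-2$, and $\gamma=1$ exactly when $Y$ has an elliptic tail.

\begin{introthm}\label{thm:B}
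Let $F$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item One has $\displaystyle c_1^2(F)\geq\frac{4\gamma^2}{(\gamma+1)^2}\,\chi_F$.
\item If $Y$ has no separating node, then $\displaystyle c_1^2(F)\geq\frac{4\gamma}{\gamma+2}\,\chi_F$.
\end{enumerate}
The first constant is optimal for every odd $\gamma$, and the second for every even $\gamma$.
\end{introthm}

The inequalities are proved in Theorem \ref{thm:slope}, and their optimality in Proposition \ref{prop:sharp}. We do not claim optimality for the other parities.

\subsubsection{} If $Y$ is irreducible, the second inequality becomes
\[
c_1^2(F)\geq\frac{4(g-1)}{g}\,\chi_F .
\]
This is a local form of the slope inequality of Xiao and Cornalba--Harris \cite{Xiao,CH}. It extends the observation of Lu and Tan from isotrivial fibers to all fibers with irreducible stable reduction. The optimal constants in Theorem \ref{thm:B} begin with $1,2,9/4,8/3$. Subtracting them from $12$ gives the slopes $11,10,39/4,28/3$ attached to the singularities $A_2,\ldots,A_5$ in the log minimal model program for $\overline{\mathcal M}_g$ \cite{AFS}.

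\subsection{Extremal Chern numbers}

Combining Theorem \ref{thm:A} with the bounds of Lu and Tan for $\chi_F$, we obtain the following statement, proved in \textsection\ref{subsec:bernoulli}.

\begin{introcor}\label{cor:C}
Let $F$ be a non-semistable fiber of a relatively minimal complex fibration of genus $g\geq 2$. Then
\[
c_1^2(F)\geq\frac16,\qquad c_2(F)\leq\frac{55}{6}\,g .
\]
Both bounds are attained in every genus.
\end{introcor}

\subsection{The method}

The differentials on the original model induce a filtration of $H^0(Y,\omega_Y)$ whose total weight is $\chi_F$. A differential of large weight must vanish on each component along which the two dualizing sheaves differ only a little. Counting such differentials already proves \eqref{eq:LT}, with no deformation or classification of fibers.

For Theorem \ref{thm:B} we extend the filtration to the canonical ring and estimate its volumes, in the manner of \cite{BC}. We then adapt Xiao's use of Clifford's theorem \cite{Xiao} to the reducible curve $Y$. The difficulty is that the complement of the base locus breaks into pieces as the weight increases. The residue theorem shows that each break lowers the moving degree by at least two, which is what Xiao's estimate needs.

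\section{Invariants of stable reduction}\label{sec:invariants}

In this section we define the Chern numbers and the filtration used in both proofs. We refer to \cite[Chapters 8--10]{Liu} for models of curves and to \cite{DM} for stable curves.

\subsection{Models and dualizing sheaves}

\subsubsection{} Let $K$ be the fraction field of $R$ and $k$ its residue field. Let $C/K$ be a smooth, projective, geometrically connected curve of genus $g\geq2$. Denote its minimal regular model by $X$ and the special fiber by $F$.

Contracting the $(-2)$-curves of $X$ gives the canonical model $X^{\mathrm{can}}$. It is normal and Gorenstein, and its relative dualizing sheaf is ample and pulls back to that of $X$. All dualizing sheaves of models are relative to the base ring.

Fix a finite separable extension $K'/K$, of degree $e$, over which $C$ has a stable model $\Ycal$. Let $R'$ be its valuation ring, $\tau$ a uniformizer, and $Y$ the special fiber of $\Ycal$. Put $\Xcal=X^{\mathrm{can}}\otimes_RR'$. This model is Gorenstein, but it need not be normal. Choose a regular model $Z$ of $C_{K'}$ with morphisms of models
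\[
\rho\colon Z\to\Xcal,\qquad \sigma\colon Z\to\Ycal,
\]
and set
\[
L=\rho^*\omega_{\Xcal},\qquad M=\sigma^*\omega_{\Ycal}.
\]
These line bundles extend $\omega_{C_{K'}}$ and have non-negative degree on every vertical curve. There is a unique vertical divisor $D$ such that $L=M(D)$ as extensions. We also consider the lattices
\[
\Lambda=H^0(X,\omega_X)\otimes_RR'=H^0(\Xcal,\omega_{\Xcal}),\qquad \Lambda'=H^0(\Ycal,\omega_{\Ycal}).
\]

\subsubsection{} The following fact is standard. We recall the proof, which we will need again for the equality case.

\begin{lemma}\label{lem:effective}
One has $\Lambda'\subseteq\Lambda$, and $D$ is effective.
\end{lemma}

\begin{proof}
The singularities of $\Ycal$ are of type $A$, so $M\subseteq\omega_Z$. Let $\nu\colon\Xcal^\nu\to\Xcal$ be the normalization, with conductor ideal $\mathfrak c$. By duality, $\nu_*\omega_{\Xcal^\nu}=\mathfrak c\,\omega_{\Xcal}$. The morphism $Z\to\Xcal^\nu$ is an isomorphism over the points of codimension one. At the corresponding points of $Z$ we therefore have
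\begin{equation}\label{eq:chain}
M\subseteq\omega_Z=\mathfrak c\,L\subseteq L .
\end{equation}
Hence a section of $M$ defines a section of the reflexive sheaf $\omega_{\Xcal^\nu}$, and so of $\omega_{\Xcal}$. Likewise, a section of $M^m$ defines a section of $\nu^*\omega_{\Xcal}^m$, and so of $L^m$. Since $M^m$ is globally generated for large $m$, we get $D\geq0$.
\end{proof}

\begin{definition}
We set
\[
\chi_F=\frac1e\length_{R'}(\Lambda/\Lambda'),\qquad c_1^2(F)=\frac1e\,D\cdot(L+M).
\]
\end{definition}

These numbers do not depend on $Z$, by the projection formula. They do not depend on $K'$, since the stable model commutes with base change. On a global fibered surface $L^2-M^2=D\cdot(L+M)$, so they are the local terms of \eqref{eq:global}.

\subsection{The filtration of the stable differentials}

\subsubsection{} For an integer $j\geq1$, let
\[
V_j=\operatorname{im}\bigl(\Lambda'\cap\tau^j\Lambda\longrightarrow\Lambda'/\tau\Lambda'=H^0(Y,\omega_Y)\bigr).
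\]
Choose a basis $\eta_1,\ldots,\eta_g$ of $\Lambda$ and integers $\ell_i\geq0$ such that the $\tau^{\ell_i}\eta_i$ form a basis of $\Lambda'$. Then $V_j$ is spanned by the reductions of those $\tau^{\ell_i}\eta_i$ with $\ell_i\geq j$. Consequently
\begin{equation}\label{eq:weight}
e\chi_F=\sum_{j\geq1}\dim V_j .
\end{equation}

\subsubsection{} For an irreducible component $v$ of $Y$, let $D_v$ be the coefficient in $D$ of its strict transform. This component has multiplicity one in the special fiber. An element of $\tau^j\Lambda$, regarded as a rational section of $M$, thus has order at least $j-D_v$ along $v$. It follows that
\begin{equation}\label{eq:vanishing}
V_j|_v=0\quad\text{whenever}\quad D_v<j .
\end{equation}

\section{The inequality of Lu and Tan}

In this section we prove Theorem \ref{thm:A}.

\subsection{Proof of the inequality}

\begin{theorem}\label{thm:ineq}
One has $e\chi_F\leq D\cdot M\leq e\,c_1^2(F)$.
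\end{theorem}

\begin{proof}
The second inequality holds because $D\geq0$ and $L$ is nef.

For the first, let $Y_j$ be the union of the components $v$ with $D_v\geq j$. By \eqref{eq:vanishing}, the differentials in $V_j$ vanish outside $Y_j$. They therefore have no residues at the points where $Y_j$ meets the rest of $Y$, and $V_j\subseteq H^0(Y_j,\omega_{Y_j})$. The dimension of the latter space is the sum of the arithmetic genera of the connected components of $Y_j$.

Let $P$ be such a connected component, meeting the rest of $Y$ in $n$ points. We claim that
\[
p_a(P)\leq\deg\omega_Y|_P=2p_a(P)-2+n .
\]
If $p_a(P)=0$, this follows from the ampleness of $\omega_Y$. If $p_a(P)=1$, then $n\geq1$ because $g\geq2$. If $p_a(P)\geq2$, it is clear. Hence
\begin{equation}\label{eq:level}
\dim V_j\leq\deg\omega_Y|_{Y_j}.
\end{equation}
Summing over $j$ and using \eqref{eq:weight}, we obtain
\[
e\chi_F\leq\sum_vD_v\deg\omega_Y|_v=D\cdot M. \qedhere
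\]
\end{proof}

\subsection{The equality case}

\subsubsection{} Let $X_0$ be the common special fiber of $X^{\mathrm{can}}$ and $\Xcal$. If $X_0$ is reduced and $x\in X_0$ is a closed point, we write $\delta_x$ for its delta invariant and $r_x$ for its number of branches. Nodes are characterized by $(\delta_x,r_x)=(1,2)$, and ordinary cusps by $(\delta_x,r_x)=(1,1)$.

\begin{lemma}\label{lem:reduced}
Suppose that $X_0$ is reduced and that the minimal regular model of $C_{K'}$ dominates $\Xcal$. Take this model as $Z$. Then:
\begin{enumerate}
\item $M=\omega_Z$, the divisor $D$ is contracted by $\rho$, and $D\cdot L=0$;
\item if $T=\rho^{-1}(x)_{\mathrm{red}}$ is a curve, then
\[
\delta_x=p_a(T)+r_x-1,\qquad \deg M|_T=2p_a(T)-2+r_x;
\]
\item $e\chi_F=\length\bigl(\Ocal_{\Xcal}/\rho_*\Ocal_Z(-D)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model $Z$ is the minimal resolution of $\Ycal$. It is semistable, and $M=\omega_Z$. Since $X_0$ is reduced, $\Xcal$ is normal. Hence $\rho$ has connected fibers and is an isomorphism outside finitely many points of $\Xcal$. This gives (1).

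The curve $T$ meets the rest of the special fiber transversally, in one point for each branch of $X_0$ at $x$. The second formula in (2) follows by adjunction. For the first, glue $Z$ over a neighborhood of $x$ to $\Xcal\setminus\{x\}$. The special fiber of the resulting model has arithmetic genus $g-\delta_x+p_a(T)+r_x-1$, and this must equal $g$.

Finally, $\rho_*\omega_Z=\omega_{\Xcal}\otimes\rho_*\Ocal_Z(-D)$. The module $H^1(\Xcal,\rho_*\omega_Z)$ embeds in $H^1(Z,\omega_Z)\simeq R'$, so it has no torsion. Thus $\Lambda$ surjects onto the sections of the finite length sheaf $\omega_{\Xcal}/\rho_*\omega_Z$, with kernel $\Lambda'$. This proves (3).
\end{proof}

\begin{theorem}\label{thm:equality}
One has $c_1^2(F)=\chi_F$ if and only if $X_0$ is reduced with only nodes and ordinary cusps.
\end{theorem}

\begin{proof}
Suppose that equality holds. Then $D\cdot L=0$, and \eqref{eq:level} is an equality for all $j$.

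We first verify the assumptions of Lemma \ref{lem:reduced}. Let $E$ be a vertical curve of $Z$ that is not contracted by $\rho$. Since $L\cdot E>0$, it does not occur in $D$. Both inclusions in \eqref{eq:chain} are therefore equalities at its generic point. The second shows that the Cohen--Macaulay scheme $\Xcal$ is normal. The first shows that $E$ has discrepancy zero over $\Ycal$. Hence $E$ appears on the minimal regular model, and has multiplicity one. It follows that $X_0$ is reduced. By Zariski's main theorem, the minimal regular model dominates $\Xcal$. We take it as $Z$.

Let $x$ be a singular point of $X_0$. If $T=\rho^{-1}(x)_{\mathrm{red}}$ is a point, then $x$ is a node. If $T$ is a curve and no component of $T$ occurs in $D$, then $\deg M|_T=0$. In that case Lemma \ref{lem:reduced}(2) gives $p_a(T)=0$ and $r_x=2$, and $x$ is again a node.

Let $T_1,\ldots,T_m$ be the remaining fibers of $\rho$ over singular points. Every component $E$ of $T_i$ satisfies $D\cdot E=-M\cdot E\leq0$. Since $T_i$ is connected with negative definite intersection form, it is contained in the support of $D$, and $\deg M|_{T_i}>0$. By Lemma \ref{lem:reduced}(2),
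\[
p_a(T_i)\leq\deg M|_{T_i},
\]
with equality only if $p_a(T_i)=1$ and there is a single branch, that is, only over an ordinary cusp.

The argument for \eqref{eq:vanishing} applies to every component of the special fiber of $Z$. The elements of $V_1$, pulled back to this fiber, thus vanish outside the $T_i$. Using equality in \eqref{eq:level}, we find
\[
\sum_i\deg M|_{T_i}=\dim V_1\leq\sum_ip_a(T_i).
\]
So every $T_i$ lies over an ordinary cusp.

Conversely, suppose that $X_0$ is reduced with only nodes and ordinary cusps. Let $Z$ be the minimal resolution of the normal model $\Xcal$. We check that it has no $(-1)$-curve. Such a curve would be the strict transform $\widetilde\Gamma\simeq\mathbb P^1$ of a component $\Gamma$ of $X_0$. If $\Gamma$ carries $a$ cusps and $b$ branches of nodes, then $\deg\omega_{X_0}|_\Gamma=2a+b-2>0$, so $a+b\geq2$. The curve $\widetilde\Gamma$ has multiplicity one, and it meets the rest of the fiber at each of the corresponding $a+b$ points. Hence $\widetilde\Gamma^2\leq-2$. Therefore $Z$ is the minimal regular model, and Lemma \ref{lem:reduced} applies.

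The degree of $M$ is zero over a node and one over a cusp. For a cusp $x$, let $m_x$ be the coefficient in $D$ of the unique component over $x$ on which $M$ has degree one. Then $e\,c_1^2(F)=D\cdot M=\sum_xm_x$. On the other hand, $\tau^i\notin\rho_*\Ocal_Z(-D)_x$ for $i<m_x$. Lemma \ref{lem:reduced}(3) gives $e\chi_F\geq\sum_xm_x$, and we conclude by Theorem \ref{thm:ineq}.
\end{proof}

\section{The local slope inequality}

So far we have only used the components on which $V_j$ vanishes. In this section we also take its base points into account.

\subsection{Volumes on the components of the stable fiber}

\subsubsection{} Let $v$ be a component of $Y$. If $j\geq1$ and $V_j|_v\neq0$, let $d_v(j)$ be the degree of the moving part of the linear system induced by $V_j$ on the normalization of $v$. We also put $d_v(0)=\deg\omega_Y|_v$.

\begin{proposition}\label{prop:volume}
There are non-negative, non-increasing functions $w_v$ on $(0,\infty)$ such that
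\begin{equation}\label{eq:total}
2\sum_v\int_0^\infty w_v(s)\,ds\leq e\,c_1^2(F),
\end{equation}
and such that, for all integers $0\leq a<b$ with $V_b|_v\neq0$,
\begin{equation}\label{eq:chord}
2\int_a^bw_v(s)\,ds\geq(b-a)\bigl(d_v(a)+d_v(b)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $m\geq1$ and $j\geq0$, let $W_{m,j}$ be the image of $H^0(Z,M^m)\cap\tau^jH^0(Z,L^m)$ in
\[
H^0(Z,M^m)\otimes_{R'} k=H^0(Y,\omega_Y^m).
\]
Then $W_{m,0}=H^0(Y,\omega_Y^m)$ and $V_j\subseteq W_{1,j}$. Moreover $W_{m,j}W_{m',j'}\subseteq W_{m+m',j+j'}$. Let $W^v_{m,j}$ be the subspace of sections that vanish on all components other than $v$, and define
\[
w_v(s)=\liminf_{m\to\infty}\frac1m\dim W^v_{m,\lceil ms\rceil}.
\]

As in \eqref{eq:weight}, we have
\[
\sum_{j\geq1}\dim W_{m,j}=\length\frac{H^0(Z,L^m)}{H^0(Z,M^m)}\leq\length H^0(mD,L^m|_{mD}).
\]
The module $H^1(mD,L^m|_{mD})$ is a quotient of $H^1(Z,L^m)$. For large $m$, Serre vanishing identifies the latter with $H^0(\Xcal,R^1\rho_*\Ocal_Z\otimes\omega_{\Xcal}^m)$. Its length is bounded, since $R^1\rho_*\Ocal_Z$ has finite support. By Riemann--Roch on $mD$,
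\[
\sum_{j\geq1}\dim W_{m,j}\leq m^2D\cdot L-\frac12\,mD\cdot(mD+\omega_Z)+O(1)=\frac{m^2}2D\cdot(L+M)+O(m).
\]
The sum over $v$ of the subspaces $W^v_{m,j}$ is direct. Dividing by $m^2$ and applying Fatou's lemma gives \eqref{eq:total}.

To prove \eqref{eq:chord}, fix integers $p,q\geq2$ and put $N=p+q$. Consider
\[
V_a^pV_b^q\subseteq W_{N,\,pa+qb},
\]
where for $a=0$ we interpret $V_0^p$ as the base point free system $H^0(Y,\omega_Y^p)$. On the normalization of $v$, this product has moving degree $\delta=p\,d_v(a)+q\,d_v(b)$. We claim that
\begin{equation}\label{eq:claim}
w_v(s)\geq\delta/N\quad\text{for}\quad s<(pa+qb)/N .
\end{equation}

We may assume $\delta>0$. Choose $z_0,z_1\in V_a^pV_b^q$ such that the rational function $z=z_1/z_0$ on $v$ satisfies $[k(v):k(z)]=\delta$. By ampleness, some power $\omega_Y^{m_0}$ has sections $\theta_1,\ldots,\theta_\delta$ that vanish on the other components and are linearly independent over $k(z)$. For large $m$, write $m=m_0+lN+m_1$ with $2\leq m_1<N+2$. Take a section $\theta$ of $\omega_Y^{m_1}$ that is non-zero on $v$. Then
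\[
\theta\,\theta_i\,z_0^hz_1^{l-h},\qquad 1\leq i\leq\delta,\quad 0\leq h\leq l,
\]
are linearly independent elements of $W^v_{m,\,l(pa+qb)}$. This proves \eqref{eq:claim}.

Given $s\in(a,b)$, let $q/N$ decrease to $(s-a)/(b-a)$. We obtain
\[
w_v(s)\geq\frac{b-s}{b-a}\,d_v(a)+\frac{s-a}{b-a}\,d_v(b),
\]
and \eqref{eq:chord} follows by integration.
\end{proof}

\subsection{Blocks}

\subsubsection{} For $j\geq1$, let $U_j\subseteq Y$ be the open set on which $V_j$ generates $\omega_Y$. Completing a connected component of $U_j$ by smooth points gives a connected projective nodal curve $P$, with a map $\phi\colon P\to Y$. We call $P$ a \emph{block of level $j$}.

A block is determined by its sets of irreducible components and of nodes. We identify blocks of different levels when these sets agree, and we order blocks by inclusion of these sets. Since $U_{j+1}\subseteq U_j$, each block of level $j+1$ lies in a unique block of level $j$. The levels at which a given block $P$ occurs form an interval
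\[
a_P<j\leq b_P .
\]
For $0\leq j\leq b_P$ we write $d_P(j)=\sum_{v\subseteq P}d_v(j)$. This is a non-increasing function of $j$.

\subsubsection{} Let $B_P$ be the set of smooth points of $P$ that map to nodes of $Y$, and let $n_P$ be its cardinality. Then $\phi^*\omega_Y=\omega_P(B_P)$. If $P$ has level $j$, the points of $B_P$ are base points of $V_j$. So $V_j$ restricts to a non-zero subspace of $H^0(P,\omega_P)$. In particular $p_a(\phi(P))\geq p_a(P)\geq1$, and
\begin{equation}\label{eq:degree}
d_P(0)=2p_a(P)-2+n_P\geq\gamma .
\end{equation}
This subspace generates a line bundle $\omega_P(-B)$ of degree $d_P(j)$, where $B$ is an effective divisor supported at smooth points. Put
\[
r_P(j)=\lfloor d_P(j)/2\rfloor+1,
\]
so that $1\leq r_P(j)\leq p_a(P)$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item One has $\dim V_j\leq\sum_Pr_P(j)$, where $P$ runs over the blocks of level $j$.
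\item If $a_P\geq1$, then $d_P(a_P)\geq d_P(a_P+1)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we repeat the classical proof of Clifford's theorem. With $B$ as above, let $A$ be the divisor of a general section of $\omega_P(-B)$. It is supported at smooth points and is disjoint from $B$. Inside $H^0(P,\Ocal(A+B))$, the subspaces $H^0(\Ocal(A))$ and $H^0(\Ocal(B))$ meet only in the constants. Together with Riemann--Roch, this gives
\[
h^0(A)+h^0(B)\leq p_a(P)+1,\qquad h^0(A)-h^0(B)=d_P(j)-p_a(P)+1 .
\]
Hence $h^0(A)\leq r_P(j)$. Since an element of $V_j$ is determined by its restrictions to the blocks, (1) follows.

For (2), put $a=a_P$ and let $P'\neq P$ be the block of level $a$ that contains $P$. Let $\Sigma\subseteq B_P$ consist of the points mapping to nodes of $P'$. It is non-empty, because $P'$ is connected. A general element of $V_a$ restricts to a section of $\omega_P(\Sigma)$ with non-zero residue at every point of $\Sigma$. The residue theorem forces $\#\Sigma\geq2$. Now the base divisor of $V_{a+1}$ in $\phi^*\omega_Y$ contains that of $V_a$. It also contains $\Sigma$, where $V_a$ has no base point. This proves (2).
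\end{proof}

\subsection{Proof of the slope inequality}

\begin{theorem}\label{thm:slope}
One has
\[
4\chi_F\leq\Bigl(1+\frac2\gamma+\frac1{\gamma^2}\Bigr)c_1^2(F).
\]
If $Y$ has no separating node, the term $1/\gamma^2$ can be omitted.
\end{theorem}

\begin{proof}
For a block $P$ and integers $0\leq a\leq b\leq b_P$, inequality \eqref{eq:chord} gives
\begin{equation}\label{eq:I}
I_P(a,b):=2\sum_{v\subseteq P}\int_a^bw_v(s)\,ds\geq(b-a)\bigl(d_P(a)+d_P(b)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 1: the contribution of a block.} Let $r=r_P(a_P+1)$. Call $P$ \emph{exceptional} if $a_P=0$, $r=p_a(P)$ and $n_P\leq1$. Put $\varepsilon_P=2-n_P$ in this case, and $\varepsilon_P=0$ otherwise. Then
\[
d_P(a_P)\geq2r-\varepsilon_P .
\]
This follows from Lemma \ref{lem:blocks}(2) if $a_P\geq1$, and from \eqref{eq:degree} if $a_P=0$.

For $1\leq i\leq r$, let $j_i$ be the largest level of $P$ at which $r_P\geq i$, so that $d_P(j_i)\geq2i-2$. Put $j_{r+1}=a_P$ and $u_P=j_r$. Applying \eqref{eq:I} on each interval $[j_{i+1},j_i]$ yields
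\begin{align*}
I_P(a_P,b_P)&\geq\sum_{i=1}^r(j_i-j_{i+1})(4i-2)-\varepsilon_Pu_P\\
&=\sum_{a_P<j\leq b_P}\bigl(4r_P(j)-2\bigr)-\varepsilon_Pu_P .
\end{align*}
Distinct blocks with a common component have disjoint intervals of levels. We may therefore sum over all blocks and use \eqref{eq:total}. By Lemma \ref{lem:blocks}(1) and \eqref{eq:weight}, we obtain
\begin{equation}\label{eq:error}
4e\chi_F\leq e\,c_1^2(F)+\Delta,\qquad\Delta=2\sum_P(b_P-a_P)+\sum_P\varepsilon_Pu_P .
\end{equation}

\smallskip\noindent\emph{Step 2: the error term.} Call a block $Q$ \emph{terminal} if it contains no block of level $b_Q+1$. Distinct terminal blocks have no common component. Every block of level $j$ contains a terminal block $Q$ with $b_Q\geq j$. Counting blocks level by level, and writing $J_Q=I_Q(0,b_Q)$, we thus have
\begin{equation}\label{eq:terminal}
\sum_P(b_P-a_P)\leq\sum_{Q\text{ terminal}}b_Q,\qquad\sum_{Q\text{ terminal}}J_Q\leq e\,c_1^2(F).
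\end{equation}
By \eqref{eq:degree} and \eqref{eq:I},
\begin{equation}\label{eq:J1}
J_Q\geq\gamma\,b_Q .
\end{equation}

In each exceptional block $P$ choose a terminal block $Q$. These choices are distinct, because all exceptional blocks have level one. At level $u_P$ we have $d_P(u_P)=2p_a(P)-2$, so the base divisor of $V_{u_P}$ on $P$ is just $B_P$. Hence $d_Q(u_P)\geq d_Q(0)-n_P\geq\gamma-n_P$. Applying \eqref{eq:I} on $[0,u_P]$ and on $[u_P,b_Q]$, we get
\begin{equation}\label{eq:J2}
J_Q\geq u_P(2\gamma-n_P)+(b_Q-u_P)(\gamma-n_P)=(\gamma-n_P)\,b_Q+\gamma\,u_P .
\end{equation}
If $n_P=0$, this says that $2b_Q+\varepsilon_Pu_P\leq 2J_Q/\gamma$. If $n_P=1$, then \eqref{eq:J1} and \eqref{eq:J2} give
\[
2b_Q+\varepsilon_Pu_P=\frac{(\gamma-1)b_Q+\gamma u_P}{\gamma}+\frac{\gamma+1}\gamma\,b_Q\leq\Bigl(\frac2\gamma+\frac1{\gamma^2}\Bigr)J_Q .
\]
For the terminal blocks that were not chosen, $2b_Q\leq2J_Q/\gamma$ by \eqref{eq:J1}. Adding these estimates and using \eqref{eq:terminal}, we conclude that
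\[
\Delta\leq\Bigl(\frac2\gamma+\frac1{\gamma^2}\Bigr)e\,c_1^2(F).
\]
The term $1/\gamma^2$ comes only from blocks with $n_P=1$, and such a block is attached to the rest of $Y$ at a separating node. Both assertions now follow from \eqref{eq:error}.
\end{proof}

\section{Extremal fibers}

In this section we work over $\mathbb C$. We show that the constants in Theorem \ref{thm:B} are optimal, and we prove Corollary \ref{cor:C}.

For a projective integral curve with planar singularities, the versal deformation space maps smoothly onto the product of the local ones. We can therefore realize the curve as a fiber of a family over an algebraic curve, with local equations prescribed to any finite order in the parameter $t$. Terms of sufficiently high order do not affect the computations below.

\subsection{Singularities of type $A$}

\begin{proposition}\label{prop:sharp}
For every odd $\gamma$ there is a fiber with $\chi_F>0$ for which Theorem \ref{thm:B}(1) is an equality. For every even $\gamma$ there is one for which Theorem \ref{thm:B}(2) is an equality.
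\end{proposition}

\begin{proof}
Let $h\geq1$. Take an integral fiber whose normalization has genus at least $h$ and which has a single singular point. In both cases below, stable reduction replaces this point by a smooth curve $v$ of genus $h$. Lemma \ref{lem:reduced} applies, so $e\,c_1^2(F)=D_v\deg\omega_Y|_v$.

First let the local equation be $y^2=x^{2h+1}+t$. Take $e=4h+2$ and substitute $t=\tau^e$, $x=\tau^2x'$, $y=\tau^{2h+1}y'$. The curve $v$ is attached at one point, and $\gamma=\deg\omega_Y|_v=2h-1$. Since $dx/y=\tau^{1-2h}dx'/y'$, we have $D_v=2h-1$. Thus $e\,c_1^2(F)=(2h-1)^2$.

The monomials $x^i\tau^l$ with $2i+l<2h-1$ are linearly independent modulo $\rho_*\Ocal_Z(-D)$, as their leading terms along $v$ show. There are $h^2$ of them, so $e\chi_F\geq h^2$ by Lemma \ref{lem:reduced}(3). Hence $c_1^2(F)/\chi_F\leq4\gamma^2/(\gamma+1)^2$, and equality holds by Theorem \ref{thm:slope}.

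Next let the local equation be $y^2=x^{2h+2}+t$. Take $e=2h+2$, $x=\tau x'$ and $y=\tau^{h+1}y'$. Now $v$ is attached at two points, there is no separating node, and $\gamma=2h$. We find $D_v=h$ and $e\,c_1^2(F)=2h^2$. Counting the monomials $x^i\tau^l$ with $i+l<h$ gives $e\chi_F\geq h(h+1)/2$. Hence $c_1^2(F)/\chi_F\leq4\gamma/(\gamma+2)$, and equality holds again.
\end{proof}

\subsection{Monodromy and the extremal Chern numbers}\label{subsec:bernoulli}

\subsubsection{} Recall the integers $\ell_i$ from Section \ref{sec:invariants}, and put $x_i=\ell_i/e$. The sheaf $f_*\omega_{S/B}$ is the upper canonical extension of the Hodge bundle \cite{Kollar}. Therefore $0\leq x_i<1$, and the numbers $\exp(\pm2\pi\sqrt{-1}\,x_i)$ are the $2g$ eigenvalues of the monodromy on $H^1$.

Let $u\leq g$ be the number of non-zero $x_i$. The monodromy is unipotent exactly when $F$ is semistable \cite[Theorem 2.4]{DM}. So $u\geq1$ for a non-semistable fiber.

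\subsubsection{} The next bounds are due to Lu and Tan \cite{LT}. For completeness we give a short proof. It averages $B_2(x)=x^2-x+\frac16$ over the monodromy exponents by means of the distribution relation, as is done for isolated singularities in \cite{EF}.

\begin{lemma}\label{lem:bernoulli}
One has $u/6\leq\chi_F\leq5u/6$.
\end{lemma}

\begin{proof}
We may assume $u\geq1$. Apply M\"obius inversion to $\sum_{a=0}^{m-1}B_2(a/m)=1/(6m)$. For $m\geq2$, the mean of $B_2(a/m)$ over the $a\in(0,m)$ prime to $m$ is then
\[
\frac1{6m^2}\prod_{p\mid m}(-p).
\]
This is positive only if $m$ has at least two prime factors, and then it is at most $1/(6m)\leq1/36$.

The monodromy is defined over $\mathbb Q$, so all primitive $m$-th roots of unity occur with the same multiplicity. Since $B_2(x)=B_2(1-x)$, the mean of $x_i(1-x_i)=\frac16-B_2(x_i)$ over the non-zero $x_i$ is at least $5/36$. By concavity, their mean $\bar x=\chi_F/u$ satisfies $\bar x(1-\bar x)\geq5/36$. That is, $1/6\leq\bar x\leq5/6$.
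\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Theorem \ref{thm:ineq} and Lemma \ref{lem:bernoulli},
\[
c_1^2(F)\geq\chi_F\geq\frac16,\qquad c_2(F)=12\chi_F-c_1^2(F)\leq11\chi_F\leq\frac{55}6\,g .
\]
The first example in the proof of Proposition \ref{prop:sharp}, with $h=1$, has $c_1^2(F)=1/6$ in every genus $g\geq2$.

For the second bound, take a rational curve with $g$ ordinary cusps and smooth it with local equation $y^2=x^3+t^5$ at each cusp. The total space has singularities of type $E_8$ and ample dualizing sheaf, so it is the canonical model of its minimal resolution. With $e=6$, $x=\tau^{10}x'$ and $y=\tau^{15}y'$, each cusp gives an elliptic tail $v$ with $D_v=5$. By Theorem \ref{thm:equality} and its proof, $c_1^2(F)=\chi_F=5g/6$. Hence $c_2(F)=55g/6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} J.~Alper, M.~Fedorchuk, and D.~I. Smyth, \emph{Singularities with $\mathbb G_m$-action and the log minimal model program for $\overline M_g$}, J. Reine Angew. Math. \textbf{721} (2016), 1--41.

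\bibitem{BC} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem{Chai} C.-L. Chai, \emph{N\'eron models for semiabelian varieties: congruence and change of base field}, Asian J. Math. \textbf{4} (2000), 715--736.

\bibitem{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 75--109.

\bibitem{Eno} M.~Enokizono, \emph{Slope inequality of fibered surfaces, Morsification conjecture and moduli of curves}, preprint, 2023.

\bibitem{EF} D.~Eriksson and G.~Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

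\bibitem{EHN1} D.~Eriksson, L.~H. Halle, and J.~Nicaise, \emph{A logarithmic interpretation of Edixhoven's jumps for Jacobians}, Adv. Math. \textbf{279} (2015), 532--574.

\bibitem{EHN2} D.~Eriksson, L.~H. Halle, and J.~Nicaise, \emph{Base change conductors through intersection theory and quotient singularities}, arXiv:2410.15370.

\bibitem{Kollar} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves. II}, Ann. of Math. (2) \textbf{124} (1986), 171--202.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Graduate Texts in Mathematics, vol.~6, Oxford University Press, 2002.

\bibitem{LT} J.~Lu and S.-L. Tan, \emph{Inequalities between the Chern numbers of a singular fiber in a family of algebraic curves}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3373--3396; arXiv:1003.1767.

\bibitem{Tan1} S.-L. Tan, \emph{On the invariants of base changes of pencils of curves, I}, Manuscripta Math. \textbf{84} (1994), 225--244.

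\bibitem{Tan2} S.-L. Tan, \emph{On the invariants of base changes of pencils of curves, II}, Math. Z. \textbf{222} (1996), 655--676.

\bibitem{Xiao} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
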